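\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{ntheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\bk}{\Bbbk}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hH}{\widehat{H}}

\title[Support varieties for $SL_3$]{Support varieties of induced $SL_3$-modules over higher Frobenius kernels and finite subgroups}
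\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The support varieties of the induced modules of a reductive group over its first Frobenius kernel are given by the solution of Jantzen's conjecture. We solve the corresponding problem over all Frobenius kernels, and over all finite subgroups, for the group $SL_3$. There is no restriction on the highest weight or on the characteristic. The answer shows that, from the second kernel onwards, these varieties are not determined by the root subsystems attached to the highest weight, and that an induced module and the Weyl module with the same character can have different support varieties.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Nakano, Parshall and Vella \cite{NPV}, conjectured by Jantzen, describes the support variety of an induced module $\nabla(\lambda)$ of a reductive group $G$ over the first Frobenius kernel $G_1$. In good characteristic $p$ it is the closure of a Richardson orbit, which depends only on the first of the root subsystems
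\[
\Phi_j(\lambda)=\{\alpha\mid \langle\lambda+\rho,\alpha^\vee\rangle\in p^j\mZ\},\qquad j\ge1 .
\]
Bad primes were treated in \cite{UGA}. For the higher kernels $G_r$, Suslin, Friedlander and Bendel \cite{SFB1,SFB2} identified support varieties with varieties of one-parameter subgroups and carried out the computation for $SL_2$. There the answer again depends only on the $\Phi_j(\lambda)$. To our knowledge, $SL_2$ is the only simple type for which the varieties of all $\nabla(\lambda)$ have been determined when $r>1$. In this paper we determine them for $SL_3$.

Let $\bk$ be an algebraically closed field of characteristic $p>0$ and let $G=SL_3$. For $a,b\ge1$ we write $M(a,b)$ for the induced module $\nabla(\lambda)$ with $\lambda+\rho=a\omega_1+b\omega_2$. The support variety of a $G_r$-module is a closed subset of the variety $\cV_r(G)$ of tuples
\[
x=(x_0,\dots,x_{r-1})
\]
of commuting $3\times3$ matrices with $x_i^p=0$. We order the entries so that $\cV_1(G)$ is embedded as the tuples $(x_0,0,\dots,0)$. To $x$ we attach two invariants:
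\[
d=\min\Big\{n\;\Big|\;\dim\sum_{i<n}\im x_i\ge2\Big\},\qquad
d'=\min\Big\{n\;\Big|\;\operatorname{codim}\bigcap_{i<n}\ker x_i\ge2\Big\}.
\]
The minimum of the empty set is $\infty$, and $p^\infty$ divides only $0$.

\begin{ntheorem}\label{thm:main}
Let $p^e$ be the largest power of $p$ dividing both $a$ and $b$. A non-zero $x\in\cV_r(G)$ lies outside the support variety of $M(a,b)$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $x_i\ne0$ for some $i<e$;
\item[(ii)] $p^d\mid a$ or $p^{d'}\mid b$;
\item[(iii)] $p^d\mid a+c$ and $p^{d'}\mid b-c$ for some $c\in p^e\mZ$ with $0<|c|<p^{e+1}$.
\end{enumerate}
\end{ntheorem}

Condition (iii) has no counterpart for $SL_2$. When the highest root is singular, it makes the variety depend on the position of $\lambda+\rho$ along the wall. Consequently, for odd $p$ and $r\ge2$, weights with the same subsystems $\Phi_j(\lambda)$ for all $j$ can have support varieties of different dimensions (Example~\ref{ex:three}). So Jantzen's formula has no extension to higher kernels in terms of these subsystems alone. The dimensions are listed in Corollary~\ref{cor:complexity}.

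The same conditions govern finite subgroups. For $g\in G(\bk)$ of order $p$, put $\log g=(g-1)-\frac12(g-1)^2$, omitting the second term if $p=2$.

\begin{ntheorem}\label{thm:finite}
Let $E<G(\bk)$ be an elementary abelian $p$-group with basis $g_1,\dots,g_l$. A non-zero $\mu\in\bk^l$ lies outside the rank variety of $M(a,b)|_E$ if and only if one of \textup{(i)--(iii)} holds for the infinite sequence
\[
x_i=\sum_{j=1}^l\mu_j^{1/p^i}\log g_j,\qquad i\ge0 .
\]
\end{ntheorem}

By \cite{AS}, this determines the support varieties of all induced modules over any finite subgroup, for instance over $SL_3(\mF_q)$ and $SU_3(\mF_q)$ with $q$ any power of $p$.

Several earlier results are close to ours. For all $r$, there are upper bounds in terms of parabolic subgroups in \cite[\S4]{NPV}. For large $p$, Sobaje \cite{So} reduced the varieties of simple modules and blocks over $G_r$ to the case $r=1$; see also \cite{Ngo}. Hardesty \cite{Ha} computed the varieties of all line bundle cohomology groups of $SL_3$ over $G_1$. Support varieties over $G(\mF_q)$ are compared with infinitesimal ones in \cite{CLN,Fr}. We do not solve the problem for groups of other types.

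The main work lies in showing that the conditions are necessary. Divisibility of the dimension, which provides the lower bound in \cite{NPV}, cannot detect (iii). We use Lusztig's splitting of the Frobenius map to replace the operator attached to $x$ by one that respects weights modulo $p$. One class of weights then yields the space of sections of a line bundle on two projective lines meeting in a point, and condition (iii) can be read off from it.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:steinberg} we treat the Steinberg module and reduce to $e=0$. Section~\ref{sec:suff} proves that the conditions are sufficient. Section~\ref{sec:split} contains the change of operator, which is applied in Section~\ref{sec:nec} to prove necessity. In Section~\ref{sec:cons} we compute complexities and prove Theorem~\ref{thm:finite}.

\section{Preliminaries}\label{sec:prelim}

Modules are finite-dimensional unless the contrary is clear. We refer to \cite{Ja} for representations of algebraic groups.

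\subsection{Induced modules}
Let $V$ be the natural module, with basis $X_1,X_2,X_3$, and let $Y_1,Y_2,Y_3$ be the dual basis of $V^*$. The bigraded domain
\[
R=\bk[X_1,X_2,X_3,Y_1,Y_2,Y_3]/(X_1Y_1+X_2Y_2+X_3Y_3)
\]
is the coordinate ring of the flag variety, and $M(a,b)=R_{a-1,b-1}$. This module has dimension $ab(a+b)/2$ and carries an action of $GL_3$. We set $M(a,b)=0$ if $ab=0$. By \cite[II.4.21]{Ja}, for $a,b\ge1$ there are filtrations with the following factors:
\begin{align}
V\otimes M(a,b):&\quad M(a+1,b),\quad M(a-1,b+1),\quad M(a,b-1);\label{eq:pieri}\\
V^*\otimes M(a,b):&\quad M(a-1,b),\quad M(a+1,b-1),\quad M(a,b+1).\label{eq:pieri2}
\end{align}

The inverse transpose exchanges $M(a,b)$ with $M(b,a)$, and $d$ with $d'$. We refer to this as \emph{symmetry}.

Let $U$ be the group of lower unitriangular matrices and let $E_{ij}$ be the matrix units. We write $s$ and $t$ for the $(2,1)$-entry and the $(3,2)$-entry of a matrix. They define homomorphisms $U\to\mG_a$.

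\subsection{Free modules}
If $\theta$ is an operator on $W$ with $\theta^p=0$, we call $W$ {\bf free along $\theta$} if all Jordan blocks of $\theta$ have size $p$. Equivalently,
\[
\hH(W):=\ker\theta/\theta^{p-1}W
\]
vanishes. The functor $\hH$ is half exact and commutes with direct limits. Free submodules and free quotients split off. In particular, if two terms of a short exact sequence are free, then so is the third.

We use two standard facts about modules $W$ over $\bk[T_1,\dots,T_n]/(T_1^p,\dots,T_n^p)$, see \cite[\S1.9]{Be2}. By Carlson's lemma, freeness along $\theta\in\rad\setminus\rad^2$ depends only on $\theta$ modulo $\rad^2$. By Dade's lemma, $W$ is free over the whole algebra if it is free along every non-zero linear form.

The algebra $\Dist(\mG_a)$ is generated by the divided powers $\partial_i=\partial^{(p^i)}$. Let $K_a$ be the $\mG_a$-module of polynomials in $y$ of degree less than $a$, with $\mG_a$ acting by translation.

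\begin{lemma}\label{lem:K}
Let $\theta=\sum_ic_i\partial_i$ and $\delta=1+\min\{i\mid c_i\ne0\}$. Then $K_a$ is free along $\theta$ if and only if $p^\delta\mid a$.
\end{lemma}
\begin{proof}
This is clear for $\theta=0$. Otherwise, write $a=lp^\delta+a_0$ with $0\le a_0<p^\delta$. Then $K_a$ has a filtration with $l$ factors $K_{p^\delta}$ and one factor $K_{a_0}$. On these, $\theta$ is a non-zero multiple of $\partial_{\delta-1}$. For $n\le p^\delta$, the Jordan blocks of $\partial_{\delta-1}$ on $K_n$ have sizes $\lceil(n-i)/p^{\delta-1}\rceil$, for $0\le i<p^{\delta-1}$. These numbers differ by at most one. So $K_n$ is free precisely for $n=0$ and $n=p^\delta$.
\end{proof}

\subsection{Support varieties}\label{sec:SFB}
We recall the results of \cite[\S1]{SFB1} and \cite[\S\S5--7]{SFB2}. Let $H$ be $G$, $U$ or $\mG_a$. The homomorphisms $\mG_{a(r)}\to H$ are the maps
\[
\varphi_x(\xi)=\prod_{i=0}^{r-1}\exp\big(\xi^{p^{r-1-i}}x_i\big),
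\]
where $x$ runs over the variety $\cV_r(H)$ of commuting tuples of $p$-nilpotent elements in the Lie algebra. A module $M$ is {\bf free along $x$} if it is free along the image of $\partial_{r-1}$ under $\varphi_x$. The support variety of $M\neq0$ consists of $0$ and the tuples along which $M$ is not free.

There is a homeomorphism between $\cV_r(H)$ and the maximal ideal spectrum of $H^{\mathrm{ev}}(H_r,\bk)$, natural in $H$, which identifies this set with the cohomological support variety. Its dimension is therefore the complexity of $M$. A tensor product is free along $x$ if and only if one of the factors is. For a $G$-module, freeness depends only on the conjugacy class of $x$.

\subsection{Abelian unipotent subgroups}\label{sec:A}
Take $(\sigma,\tau)\ne(0,0)$, with $\sigma\tau=0$ if $p=2$. Set
\[
n_{\sigma,\tau}=\sigma E_{21}+\tau E_{32},\qquad \fa_{\sigma,\tau}=\bk n_{\sigma,\tau}\oplus\bk E_{31}.
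\]
The map $(\xi,\eta)\mapsto\exp(\xi n_{\sigma,\tau}+\eta E_{31})$ identifies $\mG_a^2$ with a subgroup $A=A_{\sigma,\tau}$ of $U$. Commuting strictly lower triangular matrices have proportional vectors $(s,t)$. Hence every $x\in\cV_r(G)$ is conjugate to a tuple in some $\fa_{\sigma,\tau}$.

Let $f_i,z_i\in\Dist(A)$ be the elements $\partial_i$ of the two factors. For $x_i=\beta_in_{\sigma,\tau}+\zeta_iE_{31}$, put
\[
\theta_x=\sum_i\big(\beta_i^{p^i}f_i+\zeta_i^{p^i}z_i\big).
\]
The point $(\xi,\eta)$ acts on a rational module as $\sum\xi^i\eta^j\,\partial^{(i)}\otimes\partial^{(j)}$, which is
\begin{equation}\label{eq:linear}
1+\sum_i\big(\xi^{p^i}f_i+\eta^{p^i}z_i\big)\pmod{\rad^2}.
\end{equation}
So the image of $\partial_{r-1}$ under $\varphi_x$ is $\theta_x$ modulo $\rad^2$, and freeness along $x$ is freeness along $\theta_x$. In particular, appending zeros to $x$ changes nothing. A linear map $\ell\colon A\to\mG_a$ sends $\theta_x$ to $\sum_i\ell(x_i)^{p^i}\partial_i$.

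Let $F$ be the Frobenius map, which raises matrix entries to the power $p$. It sends $\theta_x$ to $\theta_{x'}$, where
\[
x'=(Fx_1,\dots,Fx_{r-1})\in\cV_{r-1}(G).
\]

\section{The Steinberg module}\label{sec:steinberg}

\subsection{Its support variety}
Write $St=M(p,p)$.

\begin{proposition}\label{prop:St}
For $x\ne0$, the module $St$ is free along $x$ if and only if $x_0\ne0$.
\end{proposition}
\begin{proof}
We may assume that $x$ lies in $\fa_{\sigma,\tau}$. Grade $St$ by a cocharacter for which $E_{21}$ has degree $1$ or $0$ according as $\sigma\ne0$ or $\sigma=0$, and likewise for $E_{32}$ and $\tau$. Then $f_i$ has degree $p^i$ and $z_i$ has degree $\kappa p^i$, where $\kappa=2$ if $\sigma\tau\ne0$ and $\kappa=1$ otherwise. In both cases $\kappa<p$.

If $x_0\ne0$, the component $\theta_0$ of $\theta_x$ of lowest degree is a non-zero element of $\fa_{\sigma,\tau}$. As $St$ is projective over $G_1$, it is free along $\theta_0$. The rank of $\theta_x^{p-1}$ is at least that of $\theta_0^{p-1}$, so $St$ is free along $\theta_x$.

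Now suppose that $x_0=0$ and that $St$ is free along $x$. By the first part and Dade's lemma, $St$ is free over $\bk[f_0,z_0,\theta_x]$. Hence $Q=St/(f_0,z_0)St$ is non-zero and free along $\theta_x$. Put $[p]_q=1+q+\dots+q^{p-1}$. Up to a shift, the graded dimension of $St$ is the product of $[p]_{q^{\deg\alpha}}$ over the three roots $\alpha$ of $U$. Dividing by $[p]_q[p]_{q^\kappa}$, we find that $Q$ has graded dimension $[p]_q$ or $p$. Since $\theta_x$ raises degrees by at least $p$, it acts as zero on $Q$, a contradiction.
\end{proof}

\subsection{A reduction}
\begin{corollary}\label{cor:reduce}
It suffices to prove Theorem~\ref{thm:main} for $e=0$.
\end{corollary}
\begin{proof}
By \cite[II.3.19]{Ja} we have $M(pa,pb)\simeq St\otimes M(a,b)^{(1)}$. This module is therefore free along $x\neq0$ if and only if $x_0\ne0$ or $M(a,b)$ is free along $x'$. If $x_0\ne0$, then (i) holds for $(pa,pb)$. If $x_0=0$, the invariants of $x'$ are $d-1$ and $d'-1$. Each of (i)--(iii) then holds for $(pa,pb)$ and $x$ exactly when it holds for $(a,b)$ and $x'$.
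\end{proof}

\section{Sufficiency of the conditions}\label{sec:suff}

\subsection{The walls of the simple roots}
The next result could also be deduced from the upper bounds in \cite[\S4]{NPV}. We give a direct proof.

\begin{proposition}\label{prop:ii}
If $p^d\mid a$ or $p^{d'}\mid b$, then $M(a,b)$ is free along $x$.
\end{proposition}
\begin{proof}
By symmetry we may assume $p^d\mid a$, so $d<\infty$. We may also assume that $x$ lies in $\fa_{\sigma,\tau}$, and then $\sigma\ne0$. The element $Y_1$ is $U$-invariant. Put
\[
\bar R=R/(Y_1)=\bk[X_1,X_2,X_3,Y_2,Y_3]/(X_2Y_2+X_3Y_3),\qquad W_j=\bar R_{a-1,j}.
\]
Then $\bar R$ is a domain, and $M(a,b)$ has a filtration with factors $W_0,\dots,W_{b-1}$. We show that each $W_j$ is free along $\theta_x$.

Suppose first that $\tau=0$. Then $A$ fixes $X_2,X_3,Y_2,Y_3\in\bar R$, and $x_0,\dots,x_{d-1}$ span $\fa_{\sigma,0}$. Any non-zero linear combination of $Y_2$ and $Y_3$ gives an injection $W_j\to W_{j+1}$. Its cokernel is $S^{a-1}(V/L)$ for a line $L\subset\langle X_2,X_3\rangle$. This is the pullback of $K_a$ along a non-zero linear map $\ell\colon A\to\mG_a$. We have $\ell(x_i)\ne0$ for some $i<d$, so the cokernel is free by Lemma~\ref{lem:K}. Thus every non-zero combination of $Y_2$ and $Y_3$ induces an isomorphism $\hH(W_j)\to\hH(W_{j+1})$. These spaces are finite-dimensional and $\bk$ is algebraically closed. If they were non-zero, $Y_2^{-1}Y_3$ would have an eigenvalue. Hence they vanish.

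Now suppose that $\tau\ne0$. Then $d=1+\min\{i\mid\beta_i\ne0\}$. The element $Y_2\in\bar R$ is still invariant, and the cokernel of $Y_2\colon W_j\to W_{j+1}$ is $\bk[X_1,X_2]_{a-1}\simeq s^*K_a$. It is free by Lemma~\ref{lem:K}. So $\hH(W_j)\simeq\hH(W_\infty)$, where $W_\infty$ is the direct limit along $Y_2$. After inverting $Y_2$ we have $X_2=-X_3y$ with $y=Y_3/Y_2$, so
\[
W_\infty=\bigoplus_{i=0}^{a-1}X_1^iX_3^{a-1-i}\,\bk[y].
\]
The degree in $X_1$ defines a finite filtration by submodules. Each factor is $\bk[y]$, with $(\xi,\eta)\in A$ acting by $y\mapsto y-\tau\xi$. It is the union of the submodules $K_{p^l}$ for $l\ge d$, which are free by Lemma~\ref{lem:K}. Hence $\hH(W_\infty)=0$.
\end{proof}

\subsection{The wall of the highest root}
\begin{proposition}\label{prop:iii}
If $0<|c|<p$, $p^d\mid a+c$ and $p^{d'}\mid b-c$, then $M(a,b)$ is free along $x$.
\end{proposition}
\begin{proof}
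By symmetry we may assume $c>0$. Put $a^\circ=a+c$ and $b^\circ=b-c$. Both are multiples of $p$, with $a^\circ>0$ and $b^\circ\ge0$. We prove that $M(a^\circ-c,b^\circ+c)$ is free by induction on $c$, keeping $a^\circ$ and $b^\circ$ fixed.

By \eqref{eq:pieri2}, the module $V^*\otimes M(a^\circ,b^\circ+1)$ has factors
\[
M(a^\circ-1,b^\circ+1),\qquad M(a^\circ+1,b^\circ),\qquad M(a^\circ,b^\circ+2).
\]
By Proposition~\ref{prop:ii}, the tensor product and the last two factors are free (possibly zero). So the first factor is free, which settles $c=1$.

Let $1\le c\le p-2$ and consider the $GL_3$-module $V\otimes M(a^\circ-c,b^\circ+c)$. Modulo $p$, the $\rho$-shifted highest weights of the three factors in \eqref{eq:pieri} are
\[
(1-c,0,-c),\qquad(-c,1,-c),\qquad(-c,0,1-c).
\]
The second is not a permutation of either of the others. By the linkage principle \cite[II.6.17]{Ja}, the factor $M(a^\circ-c-1,b^\circ+c+1)$ is a direct summand. This gives the induction step.
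\end{proof}

\section{Changing the operator}\label{sec:split}

\subsection{The splitting of the Frobenius map}
The algebra $\Dist(U_r)$ is generated by $E_{21}^{(n)}$ and $E_{32}^{(n)}$ for $n<p^r$. There is an algebra endomorphism $\psi$ of $\Dist(U)$ with
\[
\psi(E_{21}^{(n)})=E_{21}^{(pn)},\qquad\psi(E_{32}^{(n)})=E_{32}^{(pn)} .
\]
This is due to Lusztig \cite[\S35.1]{Lu}; see \cite[\S1]{GK} for the modular version. It maps $\Dist(U_{r-1})$ into $\Dist(U_r)$ and satisfies $F\psi=\mathrm{id}$.

\subsubsection{}\label{setup}
Let $x\in\cV_r(U)$ satisfy $x_0\in\bk E_{31}$ and $x'\ne0$. Define elements of $\Dist(U_r)$ by
\[
z=E_{31},\qquad v=\psi(\theta_{x'}),
\]
and let $\Lambda$ be the subalgebra they generate. The element $z$ is central and $z^p=v^p=0$. Unlike the higher terms of $\theta_x$, the operator $v$ always preserves weights modulo $p$.

The algebra $\Dist(U_r)$ is free over the local algebra $\Dist(U_1)$, and $\psi$ lifts a basis of the quotient $\Dist(U_{r-1})$. So multiplication
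\[
\Dist(U_1)\otimes\psi\big(\Dist(U_{r-1})\big)\to\Dist(U_r)
\]
is bijective, in either order. Moreover, $\Dist(U_1)$ is free along $z$ and $\Dist(U_{r-1})$ is free along $\theta_{x'}$. Hence $\Lambda\simeq\bk[z,v]/(z^p,v^p)$, and $\Dist(U_r)$ is free over $\Lambda$ on both sides.

\subsection{Comparing supports}
In general $\Lambda$ is not a Hopf subalgebra, so the following needs an argument.

\begin{proposition}\label{prop:transfer}
Let $M$ be a $U_r$-module for which $\dim\Tor_n^\Lambda(\bk,M)$ is unbounded. Then $M$ is not free along $x$.
\end{proposition}
\begin{proof}
Let $\iota\colon\Lambda\to\Dist(U_r)$ be the inclusion. By Shapiro's lemma,
\[
H^*(\Lambda,\bk)\simeq H^*\big(U_r,\Hom_\Lambda(\Dist(U_r),\bk)\big),
\]
and this is a finitely generated $H^{\mathrm{ev}}(U_r,\bk)$-module by \cite{FS}. The variety of $\Lambda$ is a plane. Its image $\Pi\subset\cV_r(U)$ is therefore closed and irreducible of dimension two.

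We claim that $x\in\Pi$. The composite $F\iota$ sends $z$ to $0$ and $v$ to $\theta_{x'}$. So for $w\in\Pi$, the tuple $w'$ lies on the curve $\Gamma\subset\cV_{r-1}(U)$ obtained from $\varphi_{x'}$ by rescaling its parameter. The composite of $\iota$ with $s\colon\Dist(U_r)\to\Dist(\mG_{a(r)})$ sends $z$ to $0$ and $v$ to $\sum_{i\ge1}s(x_i)^{p^i}\partial_i$. This linear form does not involve $\partial_0$, so $s(w_0)=0$ for $w\in\Pi$. In the same way $t(w_0)=0$. Thus $\Pi$ is contained in
\[
\{w\in\cV_r(U)\mid w_0\in\bk E_{31},\ w'\in\Gamma\}.
\]
This is an irreducible surface containing $x$. It must equal $\Pi$, which proves the claim.

It remains to show that $\Pi$ lies in the support variety of $M$. Let $\omega\in H^{\mathrm{ev}}(U_r,\bk)$ be a homogeneous element of positive degree which vanishes on that variety, and suppose that $\iota^*\omega$ is not nilpotent. Replacing $\omega$ by a power, we may assume that it annihilates $\Ext^*_{U_r}(M,M)$. Let $L_\omega$ be the Carlson module, the kernel of a map $\Omega^{\deg\omega}\bk\to\bk$ representing $\omega$. Then $\Omega M$ is a direct summand of $M\otimes L_\omega$ in the stable category, as in \cite[\S5.9]{Be1}. Since $U_r$ is unipotent, $M\otimes L_\omega$ has a filtration by copies of $L_\omega$.

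Restriction along $\iota$ preserves projectives, so $L_\omega|_\Lambda$ is stably isomorphic to $L_{\iota^*\omega}$. The variety of the latter is the zero set of $\iota^*\omega$ in the plane, so its Betti numbers are bounded. The same then holds for $M|_\Lambda$, contrary to our assumption. Hence $\iota^*\omega$ is nilpotent, that is, $\omega$ vanishes on $\Pi$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section $e=0$ and $M=M(a,b)$ is free along $x\ne0$. We will show that (ii) or (iii) holds.

\subsection{Set-up}
If $p\nmid ab(a+b)$, then $p\nmid\dim M$ and $M$ cannot be free. By symmetry we may therefore assume that $p\nmid b$, and that either $p\mid a$ or $p\mid a+b$. If $x_0$ has rank two, then $d=d'=1$ and (ii) or (iii) holds. So we assume that $x_0$ has rank at most one.

We conjugate $x$ into $\cV_r(U)$. If the first non-zero entry of $x$ has rank one, we do this by making that entry a multiple of $E_{31}$; a nilpotent matrix commuting with $E_{31}$ is strictly lower triangular. In all cases we then have $x_0\in\bk E_{31}$ and
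\begin{equation}\label{eq:levels}
d=1+\min\{i\mid s(x_i)\ne0\},\qquad d'=1+\min\{i\mid t(x_i)\ne0\}.
\end{equation}
We may append zeros and a final entry $E_{31}$ to $x$, in a position $i$ so large that $z_i$ kills $M$. This changes neither the freeness of $M$ nor \eqref{eq:levels}. So we may assume $x'\ne0$ and use the notation of \ref{setup}.

\subsubsection{}
Put $m=a-1$ and $n=b-1$, and write $\bar l\in\{0,\dots,p-1\}$ for the residue of $l$. Let
\[
h=\bar m+\bar n-(p-2).
\]
Then $h=0$ if $p\mid a+b$, and $1\le h\le p-1$ if $p\mid a$.

We grade $R$ by the weights of $GL_3$ modulo $p$. The operator $v$ has degree zero and $z$ has degree $\gamma=(-1,0,1)$. Let $\nu=(m-h,h,-n)\in(\mZ/p)^3$. Denote by $M_0$ and $M_1$ the components of $M$ of degrees $\nu$ and $\nu-\gamma$. We obtain a two-periodic complex of $\bk[v]$-modules
\begin{equation}\label{eq:periodic}
\cdots\xrightarrow{\ z\ }M_0\xrightarrow{z^{p-1}}M_1\xrightarrow{\ z\ }M_0\xrightarrow{z^{p-1}}\cdots .
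\end{equation}

The ideal $(X_3,Y_1)$ of $R$ is $U$-stable, and $z$ acts trivially on
\[
R/(X_3,Y_1)=\bk[X_1,X_2,Y_2,Y_3]/(X_2Y_2).
\]
Let $N$ be the component of this ring of bidegree $(m,n)$ and degree $\nu$. It has as a basis the monomials
\begin{equation}\label{eq:basis}
\begin{aligned}
&X_1^{m-i}X_2^iY_3^n &&\text{with } 0\le i\le m,\ \bar i=h,\\
&X_1^mY_2^jY_3^{n-j} &&\text{with } 1\le j\le n,\ \bar j=0,\ \text{only if } h=0.
\end{aligned}
\end{equation}
The projection $\pi\colon M_0\to N$ is surjective, commutes with $v$, and kills $zM_1$.

\subsection{The homology of the central element}
\begin{lemma}\label{lem:homology}
The complex \eqref{eq:periodic} is exact at $M_1$, and $\pi$ maps its homology at $M_0$ isomorphically onto $N$.
\end{lemma}
\begin{proof}
Put $P_l=\bk[X_1,X_3]_l$ and $Q_l=\bk[Y_1,Y_3]_l$. The monomials not divisible by $X_2Y_2$ form a basis of $R$. The element $z$ acts as the derivation $X_3\,\partial/\partial X_1-Y_1\,\partial/\partial Y_3$. So, as a graded $\bk[z]$-module,
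\[
M=\bigoplus_{i=0}^m(P_{m-i}\otimes Q_n)X_2^i\ \oplus\ \bigoplus_{j=1}^n(P_m\otimes Q_{n-j})Y_2^j .
\]
Only the summands with $i\equiv h$ or $j\equiv-h$ modulo $p$ meet $M_0$ or $M_1$.

The graded module $P_l$ is the direct sum of a free module and the submodule $P_l^0$ of dimension $\bar l+1$ generated by $X_1^l$. Likewise, $Q_l$ is the direct sum of a free module and the submodule $Q_l^0$ of dimension $\bar l+1$ generated by $Y_3^l$. Free summands do not contribute to the homology of \eqref{eq:periodic}. If $h\ne0$, then $\bar m=p-1$, so $P_m$ and the whole second sum are free.

The remaining relevant summands correspond bijectively to the monomials \eqref{eq:basis}. Each is the direct sum of a free module and a copy of $P_l^0\otimes Q_{l'}^0$ with $\bar l+\bar l'=p-2$. This copy lies in the degrees $\nu,\nu+\gamma,\dots,\nu+(p-2)\gamma$, and its component of degree $\nu$ is spanned by the corresponding monomial. It thus contributes nothing to $M_1$, and exactly this monomial to $M_0$.
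\end{proof}

\begin{proposition}\label{prop:Nfree}
The module $N$ is free along $v$.
\end{proposition}
\begin{proof}
Resolve $\bk$ over $\Lambda$ by the tensor product of the periodic resolutions over $\bk[z]/(z^p)$ and $\bk[v]/(v^p)$. Let
\[
C=\big(M_0\xleftarrow{\ z\ }M_1\xleftarrow{z^{p-1}}M_0\xleftarrow{\ z\ }\cdots\big),
\]
placed in homological degrees $0,1,2,\dots$. Because $v$ preserves degrees, the hyperhomology $\Tor_*^{\bk[v]/(v^p)}(\bk,C)$ is a direct summand of $\Tor^\Lambda_*(\bk,M)$.

Applying $\pi$ in each even degree gives a chain map from $C$ to the complex $\bigoplus_{i\ge0}N[2i]$ with zero differential. By Lemma~\ref{lem:homology}, it is an isomorphism on homology in positive degrees. In degree zero it is surjective on homology. Its cone is therefore quasi-isomorphic to a shift of a single finite-dimensional $\bk[v]/(v^p)$-module, and such a module has bounded Betti numbers. So there is a constant $c_0$ such that, for all $l$,
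\[
\dim\Tor_l^\Lambda(\bk,M)\ \ge\ \sum_{0\le2i\le l}\dim\Tor^{\bk[v]/(v^p)}_{l-2i}(\bk,N)\ -\ c_0 .
\]
If $N$ were not free, every term of the sum would be positive. Proposition~\ref{prop:transfer} would then contradict the freeness of $M$ along $x$.
\end{proof}

\subsection{Two lines meeting in a point}
We regard $N$ as a $\Dist(U)$-module through $\psi$, so that $v$ acts as $\theta_{x'}$. Put $a_1=\lceil a/p\rceil$ and $b_1=\lceil b/p\rceil$.

\begin{lemma}\label{lem:N}
If $p\mid a$, then $N\simeq s^*K_{a_1}$. If $p\mid a+b$, then there is an exact sequence
\[
0\to N\to s^*K_{a_1}\oplus(-t)^*K_{b_1}\to\bk\to0,
\]
where the last map is the difference of the coefficients of $y^{a_1-1}$ and $y^{b_1-1}$.
\end{lemma}
\begin{proof}
Let $l\ge1$. By Lucas' theorem, in $R/(X_3,Y_1)$ we have
\begin{align*}
E_{21}^{(pl)}\cdot X_1^{m-i}X_2^iY_3^n&=\binom{\lfloor(m-i)/p\rfloor}{l}X_1^{m-i-pl}X_2^{i+pl}Y_3^n,\\
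E_{32}^{(pl)}\cdot X_1^mY_2^jY_3^{n-j}&=(-1)^l\binom{\lfloor(n-j)/p\rfloor}{l}X_1^mY_2^{j+pl}Y_3^{n-j-pl}.
\end{align*}
Since $X_2Y_2=0$, the operator $E_{21}^{(pl)}$ kills the monomials divisible by $Y_2$, and $E_{32}^{(pl)}$ kills those divisible by $X_2$.

Send the monomials in \eqref{eq:basis} with $i\ge1$ to $y^{\lfloor(m-i)/p\rfloor}\in K_{a_1}$, and those with $j\ge1$ to $y^{\lfloor(n-j)/p\rfloor}\in K_{b_1}$. If $h=0$, send $X_1^mY_3^n$ to $(y^{a_1-1},y^{b_1-1})$. The formulas above show that this gives the stated isomorphism or embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:reduce} we may take $e=0$. Sufficiency is Propositions~\ref{prop:ii} and~\ref{prop:iii}. For necessity we continue with the notation of this section. By \eqref{eq:levels} and Lemma~\ref{lem:K},
\[
s^*K_l\text{ is free along }x'\iff p^{d-1}\mid l,\qquad
(-t)^*K_l\text{ is free along }x'\iff p^{d'-1}\mid l .
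\]
By Proposition~\ref{prop:Nfree}, $N$ is free along $x'$. If $p\mid a$, then Lemma~\ref{lem:N} gives $p^d\mid a$, which is (ii).

Now let $p\mid a+b$. The sequence in Lemma~\ref{lem:N} splits over $\bk[v]$, so its middle term has exactly one non-free Jordan block. Hence one of its two summands is free.

Suppose that $s^*K_{a_1}$ is free, so that $p^d\mid pa_1$. The surjection $N\to s^*K_{a_1}$ has kernel $(-t)^*K_{b_1-1}$, which is then free as well. So $p^{d'}\mid p(b_1-1)$. With $c=pa_1-a$ we have $0<c<p$ and $b-c=p(b_1-1)$, so (iii) holds. If instead $(-t)^*K_{b_1}$ is free, the same argument gives (iii) with $c=b-pb_1<0$.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{Complexity}
If $e\ge r$, then $M(a,b)$ is projective over $G_r$. If $e<r$, its complexity over $G_r$ equals that of $M(a/p^e,b/p^e)$ over $G_{r-e}$, by the proof of Corollary~\ref{cor:reduce}. So it is enough to consider $e=0$.

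\begin{corollary}\label{cor:complexity}
Let $e=0$. If $p=2$, the complexity of $M(a,b)$ over $G_r$ is $2r+2$. If $p$ is odd and $p\nmid ab(a+b)$, it is $2r+4$. If $p$ is odd and $p\mid ab(a+b)$, it is $2r+2$ in the following cases, and $2r+3$ otherwise:
\begin{enumerate}
\item $r=1$;
\item $p^2\mid ab$;
\item $b\equiv-a\equiv c\pmod{p^2}$ for some $c$ with $0<|c|<p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The tuples all of whose entries have rank at most one form the union of $G\cdot\fa_{1,0}^r$ and $G\cdot\fa_{0,1}^r$. Each has dimension $2r+2$. On the first we have $d'=\infty$ and $d\ge2$. So it lies in the support variety unless $p^2\mid a$, or $b<p$ and $p^2\mid a+b$. The symmetric statement holds for the second. Both exceptions cannot occur together, so the complexity is at least $2r+2$.

Other tuples exist only for odd $p$. Such a tuple contains a regular nilpotent matrix, and so lies in a unique conjugate of $\fa_{1,1}$. These conjugates form a family of dimension four. Hence the tuples of this kind with $d=d'=l$, where $1\le l\le r$, form a set of dimension $2r+5-l$. It remains to apply Theorem~\ref{thm:main} with $l=1$ and $l=2$.
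\end{proof}

\begin{example}\label{ex:three}
Let $p$ be odd and $r\ge2$. For each of the three weights below, $\Phi_1(\lambda)=\Phi_2(\lambda)$ consists of the highest root and its negative, and $\Phi_j(\lambda)=\emptyset$ for $j\ge3$.
\[
\begin{array}{c|c|c}
(a,b)&\text{support variety}&\text{dimension}\\ \hline
(p^2-1,\ 1)&\{d\ge3\}&2r+2\\
(p^2-1,\ p^2+1)&\{d\ge3\}\cup\{d'\ge3\}&2r+2\\
(p^2-p-1,\ p+1)&\{\operatorname{rank}x_0\le1\}&2r+3
\end{array}
\]
The Weyl module with the same highest weight as $M(a,b)$ is $M(b,a)^*$. For the first weight, its support variety is therefore $\{d'\ge3\}$. This differs from that of the induced module, although the two modules have the same character.
\end{example}

\subsection{Finite subgroups}
We pass to finite groups as is done for $SL_2$-tilting modules in \cite[\S4.2]{CF}, by means of Moore matrices and Carlson's lemma.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
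After conjugation we have $E<U(\bk)$. As $E$ is elementary abelian, it lies in some $A_{\sigma,\tau}(\bk)$. Let $g_j$ have coordinates $(\xi_j,\eta_j)$, so that $\log g_j=\xi_jn_{\sigma,\tau}+\eta_jE_{31}$.

The sequence $(x_i)$ is non-zero. Indeed, choose a linear map $\ell\colon A\to\mG_a$ that is injective on $E$. Then $\ell(x_i)^{p^i}=\sum_j\mu_j\ell(g_j)^{p^i}$. The Moore matrix $(\ell(g_j)^{p^i})_{0\le i<l,\,1\le j\le l}$ is invertible, because the $\ell(g_j)$ are linearly independent over $\mF_p$.

Take $r\ge\max(l,e)$ so large that $f_i$ and $z_i$ kill $M(a,b)$ for $i\ge r$, and that $x=(x_0,\dots,x_{r-1})$ has the same invariants $d,d'$ as the infinite sequence. By \eqref{eq:linear}, the element $\sum_j\mu_j(g_j-1)$ acts on $M(a,b)$ as an element of $\Dist(A_r)$ congruent to $\theta_x$ modulo $\rad^2$. By Carlson's lemma, $\mu$ lies outside the rank variety if and only if $M(a,b)$ is free along $x$. Theorem~\ref{thm:main} now applies.
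\end{proof}

\end{document}
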